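\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Calabi--Yau 3-folds with maximal automorphisms and their number of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

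\begin{abstract}
Let $X$ be a Calabi--Yau 3-fold with an automorphism which extends to all its deformations and acts on the period with order $3$, $4$ or $6$. The periods of $X$ lie in a ball of dimension $h^{2,1}(X)$, and in the examples of Borcea--Voisin type this dimension is at most $6$. Without assuming any construction for $X$, we prove that $h^{2,1}(X)\leq 13$, unless $e(X)=-24$ or $X$ degenerates, with trivial monodromy and without a smooth filling, to a 3-fold with obstructed deformations. We are not able to exclude these two alternatives in general, and we know no example of either. One step of the proof holds for all Calabi--Yau 3-folds: if a smoothable Calabi--Yau 3-fold with canonical singularities is unobstructed and its Kuranishi family has trivial monodromy, then this family has a simultaneous resolution.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry starts from a point of maximal unipotent monodromy, and it was a surprise that some non-rigid Calabi--Yau 3-folds have no such point. Rohde \cite{R} found a mechanism for this. If an automorphism extends to every deformation of $X$ and acts on the period with order greater than $2$, then the order is $3$, $4$ or $6$, and the periods of $X$ vary in a complex ball of dimension $h^{2,1}(X)$. Examples come from quotients of the product of a K3 surface and an elliptic curve. They were studied in \cite{R}, \cite{GvG} for order $3$, and in \cite{G}, \cite{CG} for orders $4$ and $6$. In all of them $h^{2,1}\leq 6$.

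Larger balls do occur as period spaces of families which are not complete, see \cite{YZ}. The record is due to Engel \cite{E}, who obtains a ball of dimension $12$ from a direct summand of the cohomology of certain nodal Calabi--Yau 3-folds. Complete families with periods in a ball are constructed in all odd dimensions in \cite{SXZ}. Uniform bounds for the topology of Calabi--Yau 3-folds, with constants which are not explicit, are studied in \cite{X}. We know of no previous explicit bound for the number of moduli of an arbitrary Calabi--Yau 3-fold with an automorphism as above.

Here we address this problem. We prove that $h^{2,1}(X)\geq 14$ forces one of two exceptional situations (Theorem \ref{thm: main}). The first is $e(X)=-24$. It cannot occur if the automorphism has order $3$ or $4$ and no component of its fixed locus is a curve of genus at least $2$ (Proposition \ref{prop: euler}). The second is the existence of a \emph{hidden degeneration}: a degeneration which has no smooth filling, although its limit period is a point of the ball with no extra symmetry. We show that the central fiber of a hidden degeneration has obstructed deformations (Corollary \ref{cor: obstructed}). So the bound $h^{2,1}\leq 13$ is proved under two hypotheses (Corollary \ref{cor: bound}), and we have not succeeded in removing them. We do not know whether $13$ is attained.

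The statement on hidden degenerations follows from a criterion for smooth filling which does not involve automorphisms (Theorem \ref{thm: filling}). For Calabi--Yau 3-folds, trivial monodromy along one disc does not imply the existence of a smooth filling, see \cite{CvS}. We prove that trivial monodromy on a whole smooth Kuranishi space does imply it, for arbitrary canonical singularities.

The proof of the bound uses the BCOV invariant of \cite{FLY} to write $e(X)+24$ times the Hodge class as a combination of boundary divisors. In the absence of hidden degenerations these divisors are mirrors of complex reflections. Near a cusp the relation says that the short vectors of a certain definite lattice are evenly distributed (Section \ref{sec: cusps}), and in high rank this fails for suitable cusps (Sections \ref{sec: order 3}, \ref{sec: order 4}).

Several ideas are borrowed. The use of the BCOV invariant to constrain the moduli space, and the special role of $e=-24$, go back to Fang and Lu \cite{FL}. Yoshikawa \cite{Y} identified this invariant with an automorphic form for Borcea--Voisin 3-folds. The condition at the cusps is the obstruction to local Borcherds products of \cite{BF}, \cite{H}; for related restrictions on reflective modular forms see \cite{Ma}, \cite{Mae}. The last step in the proof of Theorem \ref{thm: filling} is the duality argument of Namikawa and Steenbrink \cite{NS}.

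\section{Preliminary results}

\subsection{Maximal automorphisms and the period ball}\label{sec: ball}

\begin{definition}
A \emph{Calabi--Yau 3-fold} is a smooth projective 3-fold $X$ with trivial canonical bundle and $h^1(\cO_X)=h^2(\cO_X)=0$. Its \emph{period} is a generator $\omega_X$ of $H^{3,0}(X)$. An automorphism of $X$ is \emph{maximal} if it extends to all the fibers of the Kuranishi family. We write $n:=h^{2,1}(X)$, and we denote the Euler characteristic by $e(X)$.
\end{definition}

Let $\alpha$ be a maximal automorphism which acts on $\omega_X$ with order $3$, $4$ or $6$. Passing to a power, we assume $\alpha^*\omega_X=\zeta\omega_X$, where $\zeta=e^{2\pi i/3}$ or $\zeta=i$. Let $R:=\Z[\zeta]$. Since $\alpha$ acts trivially on $H^1(T_X)$, the space $F^2=H^{3,0}\oplus H^{2,1}$ is the $\zeta$-eigenspace of $\alpha^*$ (cf.\ \cite{R}). By analytic continuation, $F^2$ is locally constant in every connected smooth family of deformations of $X$. Hence the monodromy commutes with $\alpha^*$.

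The group $L:=H^3(X,\Z)/\mathrm{torsion}$ is a free $R$-module of rank $n+1$. Let $\delta=\pm(\zeta-\bar\zeta)$, a generator of the different of $R$. There is a unique Hermitian form $h$ on $L$ such that the cup product is $\Tr(h/\delta)$. By Poincar\'e duality $h$ is $R$-valued and unimodular. We identify $L\otimes_R\C$ with $F^2$. By the Hodge--Riemann relations we can choose the sign of $\delta$ so that $h$ has signature $(n,1)$ and is negative on $H^{3,0}$.

Let $\B$ be the ball of negative lines in $L\otimes_R\C$ and let $\Gamma:=\mathrm{U}(L)$. The period map from the Kuranishi space to $\B$ is a local isomorphism. The Weil--Petersson form is the pull back of
\[\theta:=-dd^c\log(-h(z,z)),\qquad dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\]
and $\operatorname{Ric}\theta=-(n+1)\theta$.

\subsection{Hermitian lattices}

The \emph{norm} of a vector $x$ is $h(x,x)$. A lattice is \emph{even} if all its norms are even, and \emph{odd} otherwise. We denote by $I_k$ the lattice with an orthonormal basis $\epsilon_1,\ldots,\epsilon_k$. We denote by $H$ the lattice with basis $u,w$ such that $h(u,u)=h(w,w)=0$ and $h(w,u)=1$.

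\begin{proposition}[{\cite[Theorem 7.1]{A}}]\label{prop: classification}
An indefinite unimodular Hermitian lattice over $R$ is determined by its signature and its parity. Even ones exist only if $R=\Z[i]$, and then the signature $(p,q)$ satisfies $p\equiv q\bmod 4$.
\end{proposition}

We need three positive definite unimodular lattices (see \cite{Fe}, \cite{CS}):
\begin{enumerate}
\item the Coxeter--Todd lattice $K$, of rank $6$ over $\Z[e^{2\pi i/3}]$, with minimal norm $2$;
\item the lattice $E_8$, which is an even lattice $E$ of rank $4$ over $\Z[i]$, with minimal norm $2$;
\item the Leech lattice, which is an even lattice $\Lambda_{12}$ of rank $12$ over $\Z[i]$, with minimal norm $4$.
\end{enumerate}

\begin{definition}
A \emph{root} is a primitive vector $r\in L$ of norm $1$ or $2$. Its \emph{mirror} is the hyperplane $r^\perp\subset\B$. A point of $\B$ is \emph{free} if its stabilizer in $\Gamma$ consists of scalars.
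\end{definition}

\begin{lemma}\label{lemma: free}
Let $n\geq2$. The general point of an irreducible hypersurface of $\B$ is free, unless the hypersurface is a mirror.
\end{lemma}
\begin{proof}
The points which are not free form a locally finite union of linear subspaces. Suppose that a non-scalar $\gamma\in\Gamma$ fixes a hyperplane pointwise. Its two eigenvalues have different multiplicities, $n$ and $1$, so they are units of $R$. Up to a scalar, $\gamma$ is then a reflection $x\mapsto x-(1-\xi)h(x,r)r/h(r,r)$, with $r$ primitive and $\xi\neq1$ a unit. There is $x\in L$ with $h(x,r)=1$. So the positive integer $h(r,r)$ divides $1-\xi$, and hence it is $1$ or $2$.
\end{proof}

\subsection{The BCOV invariant}

\begin{proposition}[{\cite[Section 4]{FLY}}]\label{prop: BCOV}
Every Calabi--Yau 3-fold $X$ has an invariant $\tau(X)>0$ which depends only on its isomorphism class. The function $\tau$ is smooth on the Kuranishi space, and there
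\[dd^c\log\tau=-\Big(h^{2,1}(X)+3+\frac{e(X)}{12}\Big)\omega_{WP}-\operatorname{Ric}\omega_{WP}.\]
\end{proposition}

In the situation of Section \ref{sec: ball} this becomes
\begin{equation}\label{eq: BCOV}
dd^c\log\tau=-\kappa\,\theta,\qquad \kappa:=\frac{e(X)+24}{12}.
\end{equation}

\subsection{Singular Calabi--Yau 3-folds}

A \emph{canonical Calabi--Yau 3-fold} is a projective 3-fold $X_0$ with Gorenstein canonical singularities, trivial dualizing sheaf and $h^1(\cO_{X_0})=h^2(\cO_{X_0})=0$. We denote its Kuranishi space by $\Def(X_0)$, and we say that $X_0$ is \emph{unobstructed} if $\Def(X_0)$ is smooth. All the small deformations of $X_0$ are projective.

\begin{proposition}[{\cite{N}, \cite[Theorem 2.2]{Gr}}]\label{prop: unobstructed}
A canonical Calabi--Yau 3-fold with isolated complete intersection singularities, in particular one with terminal singularities, is unobstructed.
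\end{proposition}

\begin{proposition}[{\cite{W}, \cite{T}, based on \cite{Fu}}]\label{prop: limit}
Consider a smooth projective family of Calabi--Yau 3-folds over a punctured algebraic curve, and assume that the puncture is at finite Weil--Petersson distance. After a finite base change, the family extends over the puncture to a flat projective family whose central fiber is a canonical Calabi--Yau 3-fold.
\end{proposition}

The extension is a minimal model of a semistable reduction. Only the central fiber is modified, since the canonical bundle of the other fibers is trivial.

\begin{proposition}[{\cite[Theorem 2.2]{NS}}]\label{prop: NS}
Let $\widetilde V\ra V$ be a resolution of an isolated rational hypersurface singularity of dimension $3$. If $H^1(\widetilde V,\Omega^1)$ is spanned by classes of line bundles, then the point is smooth or an ordinary double point.
\end{proposition}

\section{The number of moduli}

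In this section we state the main results. We then deduce the bound from Proposition \ref{prop: mirrors}, whose proof occupies Sections \ref{sec: cusps}--\ref{sec: order 4}. Let $\Delta$ be a disc.

\begin{definition}
A family over $\Delta\smallsetminus\{0\}$ has a \emph{smooth filling} if, after a finite base change, it extends to a smooth proper family of Calabi--Yau 3-folds over $\Delta$.

Let $X$ be as in Section \ref{sec: ball}. A \emph{hidden degeneration} of $X$ is a flat projective family $\cX\ra\Delta$ such that:
\begin{enumerate}
\item the fibers $X_t$, $t\neq0$, are smooth deformations of $X$, and $X_0$ is a canonical Calabi--Yau 3-fold;
\item the periods of $X_t$ converge to a free point of $\B$;
\item the family has no smooth filling.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm: main}
Let $X$ be a Calabi--Yau 3-fold with a maximal automorphism which acts on the period with order $3$, $4$ or $6$. Then at least one of the following holds:
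\begin{enumerate}
\item $h^{2,1}(X)\leq13$;
\item $e(X)=-24$;
\item there is a hypersurface of $\B$ whose general point is the limit period of a hidden degeneration of $X$.
\end{enumerate}
If the order is $4$ and $L$ is odd, then $13$ can be replaced by $11$.
\end{theorem}

The next two results are proved in Section \ref{sec: filling}.

\begin{theorem}\label{thm: filling}
Let $X_0$ be an unobstructed canonical Calabi--Yau 3-fold whose general deformation is smooth. Assume that the monodromy on $H^3(X_t,\Q)$, over the locus of smooth fibers in $\Def(X_0)$, is trivial. Let $Y\ra X_0$ be a $\Q$-factorial terminalization.

Then $Y$ is smooth, the natural map $\Def(Y)\ra\Def(X_0)$ is a submersion, and the induced maps $Y_t\ra X_t$ are isomorphisms whenever $X_t$ is smooth. In particular, every one-parameter smoothing of $X_0$ has a smooth filling.
\end{theorem}

\begin{corollary}\label{cor: obstructed}
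The central fiber of a hidden degeneration is obstructed. In particular, it has a singularity which is not isolated or not a complete intersection.
\end{corollary}

Together with Proposition \ref{prop: euler}, these results give the following.

\begin{corollary}\label{cor: bound}
Let $X$ be as in Theorem \ref{thm: main}. Assume that the canonical Calabi--Yau 3-folds to which $X$ degenerates, with limit period a free point, are unobstructed. If $e(X)\neq-24$, then $h^{2,1}(X)\leq13$.

The condition $e(X)\neq-24$ holds if the automorphism has order $3$ or $4$, acts on the period with the same order, and no component of its fixed locus is a curve of genus at least $2$.
\end{corollary}

We fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. Then $M:=\Gamma'\backslash\B$ is a smooth quasi-projective variety, on which $\Gamma/\Gamma'$ acts. The images of the mirrors are finitely many divisors of $M$, which we also call mirrors.

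\begin{proposition}\label{prop: mirrors}
Assume $n\geq14$, or assume that $R=\Z[i]$, $L$ is odd and $n\geq12$. Let $D$ be a $\Gamma$-invariant real combination of mirrors. If $[D]=c\,[\theta]$ in $H^2(M,\R)$ for some $c\in\R$, then $D=0$ and $c=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume that (1) and (3) fail. We show that $\kappa=0$.

Let $S$ be a connected affine \'etale chart of the moduli stack of polarized deformations of $X$. It carries a smooth projective family $\{X_s\}$ which is locally universal. After a finite \'etale base change, the monodromy lies in $\Gamma'$. The period map $P:S\ra M$ is then \'etale, and it is algebraic by \cite{Bo}. Choose a $\Gamma$-invariant dense Zariski open set $W\subset M$ over which $P$ is finite, and define
\[\varphi(y):=\sum_{\gamma\in\Gamma/\Gamma'}\ \sum_{P(s)=\gamma y}\log\tau(X_s),\qquad y\in W.\]
This function is smooth and $\Gamma$-invariant. If $d$ is the number of terms in the sum, then $dd^c\varphi=-d\kappa\,\theta$ by \eqref{eq: BCOV}.

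Let $Z_j$ be the components of codimension one of $M\smallsetminus W$. Take a disc transversal to $Z_j$ at a general point, with coordinate $t$. On the punctured disc, $\varphi$ is the sum of a harmonic function and of a function which is smooth at $0$. So its mean value on the circle $|t|=\rho$ is $a_j\log\rho^2+O(1)$ for some $a_j\in\R$.

The pair $(d\kappa\,\theta,-d^c\varphi)$ defines a class in $H^2(M,W;\R)$. This group has the classes of the $Z_j$ as a basis. Integrating over the transversal discs shows that the coordinates of our class are the $a_j$. Hence
\begin{equation}\label{eq: relation}
d\kappa\,[\theta]=\sum_ja_j[Z_j]\quad\text{in }H^2(M,\R),
\end{equation}
and the divisor $\sum a_jZ_j$ is $\Gamma$-invariant.

Suppose that $Z_j$ is not a mirror. By Lemma \ref{lemma: free}, and because (3) fails, we can choose a general point $y\in Z_j$ which is free and is not the limit period of a hidden degeneration. Let $C\subset M$ be a general algebraic curve through $y$, transversal to $Z_j$. Near $y$, the terms of $\varphi|_C$ come from finitely many branches of algebraic curves in $S$. Along each branch the periods converge to a $\Gamma$-translate of $y$, so the puncture is at finite Weil--Petersson distance.

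By Proposition \ref{prop: limit}, after a base change each branch has a canonical Calabi--Yau 3-fold as central fiber. This degeneration is not hidden, so it has a smooth filling. By Proposition \ref{prop: BCOV}, $\log\tau$ is bounded along the branch. Thus $\varphi|_C$ is bounded near $y$, and $a_j=0$.

So only mirrors occur in \eqref{eq: relation}. Proposition \ref{prop: mirrors} gives $\kappa=0$, i.e.\ $e(X)=-24$.
\end{proof}

\begin{rem}
We used the automorphism only through its action on $L$. So Theorem \ref{thm: main} holds whenever $L$ has an isometry which acts on $F^2$ as $\zeta$ for all small deformations of $X$, even if it is not induced by an automorphism.
\end{rem}

\section{Degenerations with trivial monodromy}\label{sec: filling}

Let $X_0$ be a canonical Calabi--Yau 3-fold, let $U$ be its smooth locus and let $\omega_0$ generate its dualizing sheaf. First order deformations of $X_0$ are classified by $T^1(X_0)=\operatorname{Ext}^1(\Omega^1_{X_0},\cO_{X_0})$. Restriction to $U$ and contraction with $\omega_0$ give a map
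\[\iota:T^1(X_0)\longrightarrow H^1(U,T_U)\simeq H^1(U,\Omega^2_U).\]
It is injective, since $X_0$ has depth at least $2$ along its singular locus. It is bijective if the singularities are isolated, since then the depth is $3$.

Let $\widetilde X_0\ra X_0$ be a resolution which is an isomorphism over $U$. We denote by $A(X_0)\subset H^1(U,\Omega^2_U)$ the image of $H^1(\widetilde X_0,\Omega^2)$. It does not depend on the resolution, as one sees by pulling back to a common resolution and pushing forward.

\begin{proposition}\label{prop: KS}
Let $f:\cX\ra\Delta$ be a projective smoothing of $X_0$, with Kodaira--Spencer class $\xi\in T^1(X_0)$. If the monodromy on $H^3(X_t,\Q)$ is trivial, then $\iota(\xi)\in A(X_0)$.
\end{proposition}
\begin{proof}
Extend $\omega_0$ to a generator $\Omega$ of $\omega_{\cX/\Delta}$. Choose a base change $t=s^N$ and a semistable model $g:\cX'\ra\Delta_s$ of $\cX_s:=\cX\times_\Delta\Delta_s$. We take it isomorphic to $\cX_s$ over the open set $\cU$ where $\cX_s\ra\Delta_s$ is smooth. Let $X_0'$ be its central fiber, let $\widetilde X_0$ be the component which contains $U$, and let $G\subset\widetilde X_0$ be the intersection with the other components.

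We write $\Omega^p_{\log}$ for $\Omega^p_{\cX'/\Delta_s}(\log X_0')$. By Steenbrink's theorem (see \cite[Chapter 11]{PS}), $\cH:=R^3g_*\Omega^\bullet_{\log}$ is the canonical extension, and $\operatorname{Gr}_F^p\cH=R^{3-p}g_*\Omega^p_{\log}$ is locally free. The pair $(\cX_s,X_0)$ is log canonical by inversion of adjunction. So $\Omega$ is a section of $g_*\Omega^3_{\log}=F^3\cH$.

The monodromy over the $t$-disc is trivial. Hence $\cH$ is the pull back of a bundle with a holomorphic connection on that disc, and $\Omega$ is a holomorphic section of this bundle. Therefore $\sigma:=\nabla_{\partial/\partial t}\Omega$ is a holomorphic section of $F^2\cH$. Let $\bar\sigma$ be its class in $H^1(\cX',\Omega^2_{\log})$.

We claim that $\bar\sigma|_U=\pm\iota(\xi)$. We have $\nabla_{s\partial/\partial s}\Omega=Ns^N\sigma$. So, up to sign, $Ns^N\bar\sigma$ is the contraction of $\Omega$ with the logarithmic Kodaira--Spencer class of $g$. On $\cU$ the latter class is $Ns^N\eta$, where $\eta\in H^1(\cU,T_{\cU/\Delta_s})$ is the pull back of the Kodaira--Spencer class of $f$. Thus
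\[s^N\big(\bar\sigma|_{\cU}\mp\eta\lrcorner\Omega\big)=0\quad\text{in }H^1(\cU,\Omega^2_{\cU/\Delta_s}).\]
The kernel of the multiplication by $s$ on this group is a quotient of $H^0(U,\Omega^2_U)$. By \cite{GKKP}, $H^0(U,\Omega^2_U)=H^0(\widetilde X_0,\Omega^2)$, and this is zero because $h^2(\cO_{\widetilde X_0})=h^2(\cO_{X_0})=0$. So $\bar\sigma|_{\cU}=\pm\eta\lrcorner\Omega$, which proves the claim.

Restriction to $\widetilde X_0$ maps $\Omega^\bullet_{\log}$ to $\Omega^\bullet_{\widetilde X_0}(\log G)$ and respects the Hodge filtrations. It induces the natural map $H^3_{\lim}\ra H^3(\widetilde X_0\smallsetminus G,\C)$. Let $\sigma_0\in F^2H^3(\widetilde X_0\smallsetminus G)$ be the image of $\sigma(0)$.

The monodromy is trivial, so by the local invariant cycle theorem $\sigma(0)$ comes from $H^3(X_0')$. Hence $\sigma_0$ comes from $H^3(\widetilde X_0)$, and by strictness it comes from $F^2H^3(\widetilde X_0)$. Passing to $\operatorname{Gr}_F^2$, we find that $\bar\sigma|_{\widetilde X_0}\in H^1(\widetilde X_0,\Omega^2(\log G))$ comes from $H^1(\widetilde X_0,\Omega^2)$. We conclude by restricting to $U$.
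\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: filling}]
Since $\Def(X_0)$ is smooth, a general $\xi\in T^1(X_0)$ is tangent to a disc which is a smoothing. By Proposition \ref{prop: KS} and linearity, $\iota(T^1(X_0))\subset A(X_0)$.

The 3-fold $Y$ has isolated rational hypersurface singularities, and $Y\ra X_0$ is an isomorphism over $U$. Let $\pi:\widetilde Y\ra Y$ be a resolution which is an isomorphism over the smooth locus $Y^{sm}$. Computing $A(X_0)$ with $\widetilde Y$, we see that every element of $A(X_0)$ extends to $H^1(Y^{sm},\Omega^2)\simeq T^1(Y)$.

By \cite[Proposition 11.4]{KM} there is a map $\Def(Y)\ra\Def(X_0)$, covered by a morphism of the two families. Its differential commutes with the restriction to $U$. Since $\iota$ is injective, this differential is surjective. Both spaces are smooth, the first by Proposition \ref{prop: unobstructed}, so the map is a submersion.

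If $X_t$ is smooth, then $Y_t\ra X_t$ is a crepant birational morphism from a normal variety to a smooth one. Hence it is an isomorphism.

It remains to show that $Y$ is smooth. By what we have just proved, a general disc through the origin of $\Def(Y)$ is a smoothing with trivial monodromy. Proposition \ref{prop: KS}, applied to $Y$, shows that $H^1(\widetilde Y,\Omega^2)\ra H^1(Y^{sm},\Omega^2)$ is surjective. Let $G$ be the exceptional locus of $\pi$. By the local cohomology sequence, $H^2_G(\widetilde Y,\Omega^2)\ra H^2(\widetilde Y,\Omega^2)$ is injective. By duality, the map
\begin{equation}\label{eq: surjective}
H^1(\widetilde Y,\Omega^1)\longrightarrow H^0(Y,R^1\pi_*\Omega^1_{\widetilde Y})
\end{equation}
is surjective. Its source is spanned by classes of divisors, because $h^2(\cO_{\widetilde Y})=0$. By Proposition \ref{prop: NS}, every singular point of $Y$ is an ordinary double point.

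We can thus take for $\pi$ the blow up of these points. Let $Q$ be an exceptional quadric. Both rulings of $Q$ are cut by line bundles on a neighbourhood of $Q$. So the surjectivity of \eqref{eq: surjective} implies that $H^2(\widetilde Y,\C)\ra H^2(Q,\C)=\C^2$ is surjective. But $Y$ is $\Q$-factorial, so the image of this map is spanned by $Q|_Q$. This contradiction shows that $Y$ has no singular points.

Finally, any disc in $\Def(X_0)$ lifts along the submersion, and the lift is a smooth filling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: obstructed}]
Let $\cX\ra\Delta$ be a hidden degeneration with limit period $z_0$, and suppose that $\Def(X_0)$ is smooth. The locus $V\subset\Def(X_0)$ of smooth fibers is connected. By Section \ref{sec: ball} its monodromy lies in $\Gamma$. We show that this monodromy is trivial.

The exceptional locus $G$ of a resolution $\widetilde X_0$ has dimension at most $2$, so $F^3H^3(G)=0$. By strictness, the class of $\omega_0$ in $H^3(\widetilde X_0)$ lifts to a class $\beta\in F^3H^3_c(U,\C)$, and $\int\beta\wedge\bar\beta\neq0$.

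The Kuranishi family is differentiably trivial near any compact subset of $U$. So extension by zero turns $\beta$ into a global flat section $\beta_t\in H^3(X_t,\C)$ over $V$. It is not zero, since $\int\beta_t\wedge\bar\beta_t\neq0$.

Along $\Delta$, the class $\beta_t$ is the image of $\beta$ under the morphisms of mixed Hodge structures $H^3_c(U)\ra H^3(X_0)\ra H^3_{\lim}$. Hence it spans $F^3H^3_{\lim}$, which is the line $z_0$. The monodromy of $V$ thus fixes a non-zero vector of $z_0$. Since $z_0$ is free, the monodromy consists of scalars, and so it is trivial.

By Theorem \ref{thm: filling} the family has a smooth filling, which is a contradiction. The last statement follows from Proposition \ref{prop: unobstructed}.
\end{proof}

\section{The cusps and the roots}\label{sec: cusps}

Let $D$ be as in Proposition \ref{prop: mirrors}. For a root $r$, let $a(r)$ be the coefficient of its mirror in $D$. We put $a(r)=0$ if $r$ is not a root. The function $a$ is $\Gamma$-invariant.

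It suffices to prove that $a=0$. Indeed, the Baily--Borel compactification adds finitely many points to $M$ and $n\geq2$. So $M$ contains a complete curve, and $\theta$ has positive degree on it. Hence $D=0$ implies $c=0$.

\subsection{The condition at a cusp}

Fix a decomposition $L=\Lambda\oplus H$, with $\Lambda$ positive definite and with $u,w$ the basis of $H$. For $r\in\Lambda$ of norm $1$ or $2$, the function $\gamma\mapsto a(r+\gamma u)$ on $R$ is periodic under a subgroup of finite index. This follows from the invariance of $a$ under the unipotent isometries which fix $u$. Let $\bar a(r)$ be its mean value. We define
\[Q_\Lambda(v):=\sum_r\bar a(r)\,|h(v,r)|^2,\qquad v\in\Lambda_\C:=\Lambda\otimes_R\C,\]
where $r$ runs over the vectors of $\Lambda$ of norm $1$ or $2$, up to units.

\begin{proposition}\label{prop: design}
The form $Q_\Lambda$ is a real multiple of $h(v,v)$.
\end{proposition}
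\begin{proof}
Represent the points of $\B$ by the vectors $z=w+v+su$, with $v\in\Lambda_\C$ and $s\in\C$, so that $h(z,u)=1$. Consider the horoball $\{h(z,z)<-2\}$.

Let $r$ be a root with $h(u,r)\neq0$, and let $z\in r^\perp$. The projection of $u$ to $r^\perp$ has norm $-|h(u,r)|^2/h(r,r)$. The reversed Cauchy--Schwarz inequality gives $-h(z,z)\leq h(r,r)/|h(u,r)|^2\leq2$. So the mirrors which meet the horoball are those of the roots $r+\gamma u$, with $r\in\Lambda$ and $\gamma\in R$. Their equations are $h(v,r)=-\bar\gamma$.

Let $N$ be the quotient of the horoball by the stabilizer of $u$ in $\Gamma'$, which is a Heisenberg group. The coordinate $v$ makes $N$ a bundle of punctured discs over a torus $T=\Lambda_\C/\Lambda'$. The Euler class of this bundle is given by the commutator in the Heisenberg group. So it is a multiple of the $(1,1)$-form associated to $h$.

The function $\log(-h(z,z))$ descends to $N$, so $\theta$ is exact on $N$. Therefore $D$ has trivial class on $N$. On the other hand, $D|_N$ is the pull back of a real divisor $D_T$ on $T$. By the Gysin sequence, $[D_T]$ is a multiple of the Euler class.

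The class $[D_T]$ is represented by the average of the translates of $D_T$. For a fixed $r$, put $\ell=h(\cdot,r)$. The hyperplanes $\ell=-\bar\gamma$, with their coefficients, average to $\bar a(r)\frac i2\,d\ell\wedge d\bar\ell$ divided by the covolume of $R$ in $\C$. Hence $[D_T]$ is a positive multiple of the $(1,1)$-form associated to $Q_\Lambda$. Translation invariant forms on $T$ are determined by their classes, and the statement follows.
\end{proof}

\subsection{The orbits of the roots}

If $R=\Z[i]$, we say that $r$ is \emph{characteristic} if $h(x,r)\equiv h(x,x)\bmod(1+i)$ for all $x\in L$.

\begin{lemma}\label{lemma: isotropic}
Let $n\geq8$ and let $P\subset L$ be a primitive positive definite sublattice of rank at most $3$. There is an isotropic vector $u\in P^\perp$ such that $P\oplus Ru$ is primitive.
\end{lemma}
\begin{proof}
The discriminant module of $P^\perp$ is isomorphic to that of $P$, so it has at most $3$ generators. For each prime $p$ dividing $\det P$, the lattice $P^\perp\otimes\Z_p$ thus has a unimodular orthogonal summand of rank at least $n-5\geq3$. This summand contains a primitive isotropic vector $u_p$, and $P$ and $u_p$ span a primitive sublattice of $L\otimes\Z_p$.

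The quadric $h(x,x)=0$ in $P^\perp\otimes\Q$ has rational points by the Hasse--Minkowski theorem, so it satisfies weak approximation. Choose a rational isotropic vector close to each $u_p$, and let $u$ be the primitive vector of $L$ on the same line. Then $P\oplus Ru$ is primitive at the primes dividing $\det P$. At the other primes $P$ is an orthogonal summand, and the claim is clear.
\end{proof}

\begin{proposition}\label{prop: orbits}
Let $n\geq8$. Two roots of the same norm are in the same $\Gamma$-orbit, provided that, when $R=\Z[i]$, both or neither of them are characteristic.
\end{proposition}
\begin{proof}
A root $r$ of norm $1$ spans an orthogonal summand. For $R=\Z[i]$, the complement is even if and only if $r$ is characteristic. So the statement follows from Proposition \ref{prop: classification}.

For norm $2$ we use the following observation. Let $P$ and $u$ be as in Lemma \ref{lemma: isotropic}. Since $L$ is unimodular, there is $x\in L$ with any prescribed products with $P\oplus Ru$. Adding multiples of $u$ to $x$ does not change these products. It changes $h(x,x)$ by an arbitrary element of $\Tr(R\,h(x,u))$.

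Assume that $L$ is odd, and take $P=Rr$. We look for $x$ with $h(x,r)=h(x,x)=1$. If $\zeta^3=1$, then $\Tr R=\Z$, and it suffices to start from $h(x,r)=h(x,u)=1$.

If $R=\Z[i]$, both $h(x,r)$ and $h(x,x)$ define non-zero linear forms on the $\mathbb{F}_2$-vector space $L/(1+i)L$. Choose a class on which both are non-zero. Lift it to a vector $x$ with $h(x,r)=1$ and $h(x,u)\in\{1,1+i\}$. Then $h(x,x)$ is odd and $\Tr(R\,h(x,u))=2\Z$, so we can arrange $h(x,x)=1$.

In both cases $x$ and $r-x$ are an orthonormal basis of a summand $I_2$, and $r$ is their sum. For $R=\Z[i]$, the complement is even if and only if $r$ is characteristic. Again Proposition \ref{prop: classification} concludes.

Assume that $L$ is even. Fix a basis $b_1,\ldots,b_4$ of $E$ with $b_1$ of norm $2$. We construct vectors $x_1=r,x_2,x_3,x_4$ with the same Gram matrix. Given $P=\langle x_1,\ldots,x_j\rangle$, primitive, the observation provides $x_{j+1}$ with the required products and norm, and with $h(x_{j+1},u)=1$. The last condition implies that $P+Rx_{j+1}$ is again primitive. So $r$ is the vector $b_1$ of a summand $E$, whose complement is determined by Proposition \ref{prop: classification}.
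\end{proof}

\section{Orders 3 and 6}\label{sec: order 3}

\begin{proof}[Proof of Proposition \ref{prop: mirrors} for $\zeta^3=1$]
The ring $R$ has no element of norm $2$, so every vector of norm $1$ or $2$ is a root. By Proposition \ref{prop: orbits}, the function $a$ takes one value $a_1$ on the vectors of norm $1$ and one value $a_2$ on those of norm $2$.

For $j=1,2$, let $k=n-1-6j$ and $\Lambda=I_k\oplus K^{\oplus j}$. Since $n\geq14$, we have $k\geq1$. By Proposition \ref{prop: classification}, $L\simeq\Lambda\oplus H$. As $K$ has minimal norm $2$, each vector of $\Lambda$ of norm $1$ or $2$ lies in $I_k$ or in one copy of $K$.

Up to units, those in $I_k$ are the $\epsilon_p$ and the $\epsilon_p+\mu\epsilon_q$, with $p<q$ and $\mu^6=1$. Hence
\[Q_\Lambda(v)=\big(a_1+6(k-1)a_2\big)h(v,v)\qquad\text{for }v\in I_k.\]
For a fixed non-zero $v\in K$ we have $Q_\Lambda(v)=a_2\,c_K\,h(v,v)$, where $c_K$ does not depend on $j$. Proposition \ref{prop: design} gives
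\[a_1+6(k-1)a_2=c_Ka_2\qquad\text{for }k=n-7\text{ and }k=n-13.\]
Subtracting the two equations gives $a_2=0$, and then $a_1=0$.
\end{proof}

\section{Order 4}\label{sec: order 4}

\begin{proof}[Proof of Proposition \ref{prop: mirrors} for $\zeta=i$]
Assume first that $L$ is even. Then $n\equiv1\bmod4$, so $n\geq17$. All the roots have norm $2$ and none is characteristic, so $a$ takes a single value $a_2$ on them.

We have $L\simeq\Lambda\oplus H$ with $\Lambda=\Lambda_{12}\oplus E^{\oplus j}$ and $j=(n-13)/4\geq1$. The form $Q_\Lambda$ vanishes on $\Lambda_{12}$, so it is zero by Proposition \ref{prop: design}. On $E$ it is $a_2$ times a non-zero form. Hence $a_2=0$.

Assume now that $L$ is odd and $n\geq12$. Let $a_1$ and $a_2$ be the values of $a$ on the non-characteristic roots of norm $1$ and $2$. For $j=1,2$, let $k=n-1-4j\geq3$ and $\Lambda=I_k\oplus E^{\oplus j}$, so that $L\simeq\Lambda\oplus H$. No root $r+\gamma u$ is characteristic, since otherwise all the $k$ coordinates of $r$ in $I_k$ would be non-zero.

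Up to units, the vectors of $I_k$ of norm $1$ or $2$ are the $\epsilon_p$, the $\epsilon_p+\mu\epsilon_q$ with $p<q$ and $\mu^4=1$, and the $(1+i)\epsilon_p$. The vector $(1+i)\epsilon_p+\gamma u$ is primitive for half of the values of $\gamma$, so $\bar a((1+i)\epsilon_p)=a_2/2$. Hence
\[Q_\Lambda(v)=\big(a_1+4(k-1)a_2+a_2\big)h(v,v)\qquad\text{for }v\in I_k.\]
Comparing with a fixed vector of $E$, we obtain $a_1+(4k-3)a_2=c_Ea_2$ for two different values of $k$ and the same constant $c_E$. Thus $a_1=a_2=0$.

Finally, let $r$ be a characteristic root, of norm $k\in\{1,2\}$. By the proof of Proposition \ref{prop: orbits}, $r$ lies in a summand $I_k$ with even complement. So $n\equiv k+1\bmod4$. In particular all the characteristic roots have the same norm, and $a$ takes a single value $a'$ on them.

Write $L=I_k\oplus E^{\oplus j}\oplus H$ with $j\geq1$, and let $\Lambda=I_k\oplus E^{\oplus j}$. The roots $r'+\gamma u$ with $r'\in E^{\oplus j}$ are not characteristic. So $Q_\Lambda$ vanishes on $E$, and hence everywhere. On $I_k$ it is $a'$ times a positive semidefinite form. This form is not zero, since $r+\gamma u$ is characteristic for all $\gamma\in(1+i)R$. Hence $a'=0$.
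\end{proof}

\section{The Euler characteristic}

We now relate $e(X)$ to the fixed locus. This proves the last statement of Corollary \ref{cor: bound}.

\begin{proposition}\label{prop: euler}
Let $\alpha$ be a maximal automorphism of order $m\in\{3,4\}$ with $\alpha^*\omega_X=e^{2\pi i/m}\omega_X$. Let $C$ be the union of the one-dimensional components of $\Fix(\alpha)$. Then
\[e(X)\geq6+6\chi(\cO_C)\quad\text{if }m=3,\qquad e(X)\geq4+4\chi(\cO_C)\quad\text{if }m=4.\]
In particular, $e(X)>0$ if all the components of $C$ have genus at most $1$.
\end{proposition}
\begin{proof}
For a component $Z$ of $\Fix(\alpha)$, let $\lambda_j=e^{i\vartheta_j}$ be the eigenvalues of $\alpha^*$ on its conormal bundle. Their product is $\zeta=e^{2\pi i/m}$. Apply the holomorphic Lefschetz formula \cite{AS} to $\sum_p(-y)^p\Omega^p_X$ and differentiate at $y=1$. This gives
\[\sum_{p,q}(-1)^{p+q}\,p\operatorname{tr}(\alpha^*|H^{p,q})=\sum_Ze(Z)\Big(\frac{\dim Z}2-\sum_j\frac{\lambda_j}{1-\lambda_j}\Big).\]
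The traces on the even cohomology are real, and $H^3$ contributes $-(3\zeta+2n\zeta+n\bar\zeta)$. Taking imaginary parts, we find
\begin{equation}\label{eq: lefschetz}
2(n+3)\sin\frac{2\pi}m=\sum_Ze(Z)\sum_j\cot\frac{\vartheta_j}2.
\end{equation}
Let $t\leq h^{1,1}(X)$ be the trace of $\alpha^*$ on $H^2(X)$.

If $m=3$, the eigenvalues are $(\zeta)$ for a surface, $(\zeta^2,\zeta^2)$ for a curve and $(\zeta,\zeta,\zeta^2)$ for a point. So \eqref{eq: lefschetz} reads $3(n+3)=e(\Fix(\alpha))-3e(C)$. The topological Lefschetz formula gives $e(\Fix(\alpha))=2+2t+(n+1)$. Hence $t=n+3+3\chi(\cO_C)$.

If $m=4$, the eigenvalues are $(i)$ for a surface and $(-1,-i)$ for a curve. For a point they are $(i,i,-i)$, $(i,-1,-1)$ or $(-i,-i,-i)$. Let $\nu$ be the number of points of the last type. Then \eqref{eq: lefschetz} reads $2(n+3)=e(\Fix(\alpha))-2e(C)-4\nu$, while $e(\Fix(\alpha))=2+2t$. Hence $t=n+2+2\chi(\cO_C)+2\nu$.

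In both cases we conclude from $e(X)=2(h^{1,1}(X)-n)\geq2(t-n)$.
\end{proof}

\end{document}
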